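\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\o}{\otimes}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
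\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Mixed Hodge polynomials of configuration spaces of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a complex quasi-projective variety $X$, let $\FF(X,n)\subset X^n$ be the
variety of $n$-tuples of distinct points. The rational cohomology groups
$H^i_c(\FF(X,n))$ are mixed Hodge structures with an action of $\SS_n$.
Getzler \cite{G1} computed their alternating sum. Here we separate the
degrees, when $X$ is smooth and affine and $n$ is at most one more than the
rank of the intersection form of $X$.

Let $K_0$ be the Grothendieck ring of polarizable rational Hodge structures.
Write $[M]\in K_0$ for the class of the graded object $\gr M$ of a mixed
Hodge structure under its weight filtration, and put $\LL=[\Q(-1)]$. If
$V_\lambda$ is the irreducible $\SS_n$-module labelled by a partition
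$\lambda$, put
$$
\PP(X)=\sum_i(-t)^i[H^i_c(X)],\qquad
\PP(\FF(X,n),V_\lambda)=\sum_i(-t)^i
\bigl[\operatorname{Hom}_{\SS_n}(V_\lambda,H^i_c(\FF(X,n)))\bigr].
$$
These polynomials determine each $\gr H^i_c(\FF(X,n))$ with its
$\SS_n$-action. We collect them in the symmetric function
$\PP(\FF(X))=\sum_\lambda\PP(\FF(X,|\lambda|),V_\lambda)s_\lambda$. As usual,
$s_\lambda$, $h_k$ and $p_k$ are the Schur, complete and power sum symmetric
functions, and $\lambda'$ is the conjugate of $\lambda$. Extend the Adams
operations of $K_0$ by $\psi_k(t)=t^k$ and $\psi_k(p_j)=p_{jk}$, let
$\Exp(a)=\exp(\sum_k\psi_k(a)/k)$, with inverse $\Log$, and set
$$
\ell=t^{-1}\Log(1+tp_1)=t^{-1}\sum_{k=1}^\infty\frac{\mu(k)}{k}\log(1+t^kp_k)
=p_1-th_2+\cdots .
$$
For Hodge structures, the main theorem of \cite{G1} says that
$\PP(\FF(X))$ and $\Exp(\PP(X)\ell)$ agree at $t=1$.

By work of Arabia \cite{Arabia} and Petersen \cite{P2}, they agree for all
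$t$ if the map $H^\bullet_c(X)\to H^\bullet(X)$ vanishes. In general there are
complexes which compute the cohomology \cite{CT,Totaro,G2,P2}, and the
difficulty is to find the ranks of their differentials. For curves and the
trivial representation this has been done: see \cite{BC,DK} for the Betti
numbers, and Cheong--Huang \cite{CH} and Huang--Ramos \cite{HR} for the mixed
Hodge numbers in the affine case. Huang and Ramos leave the equivariant
version as an open problem. For ordered configurations on curves, Pagaria
\cite{Pagaria} gives growth rates and tables for an elliptic curve, the effect
of further punctures is described in \cite{Huang,LS}, and the action of the
mapping class group is studied in \cite{LS,DH}.

We say that $X$ is of \textbf{affine type} if it is irreducible of dimension
$d\ge1$ and $H^i_c(X)=0$ for $i<d$. Smooth connected affine varieties of
positive dimension are of affine type. Let $\HH$ be the quotient of $H^d_c(X)$
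by the radical of the intersection form
$$
H^d_c(X)\o H^d_c(X)\longrightarrow H^{2d}_c(X)=\Q(-d),
$$
and let $r=\dim\HH$. Since $\HH$ has weights at most $d$ and is isomorphic to
$\HH^*(-d)$, it is pure of weight $d$. If $X$ is the complement of a smooth
hyperplane section in a smooth projective variety, $\HH$ is the primitive
middle cohomology of that variety. We assume throughout that $r>0$; if $r=0$,
Proposition \ref{model} below gives $\PP(\FF(X))=\Exp(\PP(X)\ell)$.

If $d$ is even, put $\Theta=0$. If $d$ is odd, $\HH$ is symplectic and $r=2g$.
For a partition $\tau$ with at most $g$ parts, let $\HH_{[\tau]}$ be the
corresponding irreducible representation of $\mathrm{Sp}(\HH)$, regarded as a
Hodge substructure of $\HH^{\o|\tau|}$, and put
$$
\Theta=\sum_{\substack{\kappa_1\ge g+2\\ \kappa_1+\kappa_2\le2g+2}}
(-t)^{d|\kappa|}\,\LL^{d(\kappa_1-g-1)}\,[\HH_{[\tau(\kappa)]}]\,s_\kappa,
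\qquad \tau(\kappa)'=(2g+2-\kappa_1,\kappa_2,\kappa_3,\dots).
$$
In both cases, define $\Psi(X)=\sum_\lambda\Psi_\lambda(X)s_\lambda$ by
$$
\Psi(X)=\Exp\Bigl(\PP(X)\ell+(1-t)t^{2d-1}\LL^d(\ell-p_1)\Bigr)
\Bigl(1+(1-t)\,\Theta\Exp\bigl(t^d[\HH]p_1+t^{2d}\LL^dh_2\bigr)\Bigr).
$$
At $t=1$, this is Getzler's series.

\begin{theorem*}
Let $X$ be of affine type. For every $n\le r+1$ and every partition $\lambda$
of $n$,
$$
\PP(\FF(X,n),V_\lambda)=\Psi_\lambda(X).
$$
The bound is optimal for every $X$: the equality fails for some partition of
$r+2$.
\end{theorem*}

For example, this gives all the equivariant mixed Hodge numbers of $\FF(X,n)$
for $n\le2g+1$ if $X$ is an affine curve of genus $g$, and for $n\le23$ if $X$
is a K3 surface with a point removed.

The full statement, Theorem \ref{MAIN}, also covers arbitrarily large $n$. For
$d$ even, the formula holds whenever $\lambda$ has fewer than $r$ boxes below
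its first row, and there is a transposed statement for $d$ odd. For smooth $X$,
the formula gives $H^i(\FF(X,n))$ for all $n$ when $i\le d(r+2)-2$.

We do not obtain a formula for all $\lambda$ and all degrees, and we do not
treat projective varieties. Without restriction on $n$, we prove a weaker
result, Theorem \ref{rational}: for every partition $\mu$, the generating
function for the representations $V_{(n-|\mu|,\mu)}$ is rational. This is a
form of the equivariant rationality proposed in \cite{HR}.

Section 1 isolates the part of the known complex which carries the
differential. In Section 2 we identify it with the Koszul complex of a system
of quadrics attached to a free Lie algebra. The quadrics of lowest degree give
the Littlewood complexes, whose homology was computed by Sam, Snowden and Weyman
\cite{SSW}; this is the source of $\Theta$. The main work is in Section 3,
where we show that in the stated ranges the other quadrics create no further
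homology, by degenerating them to the equations of suitable graphs. Section 4
proves the main result, Section 5 applies it to curves, and Section 6 treats
rationality.

\section{A model for the cohomology of configuration spaces}

An $\SS$-module $\CX$ is a sequence of finite-dimensional graded
$\SS_n$-modules $\CX(n)$; we call $n$ the arity. Tensor products are defined by
induction of representations, with the Koszul sign rule. If $\CX$ carries Hodge
structures, we define $\PP(\CX)$ in the same way as $\PP(\FF(X))$. Then $\PP$
is multiplicative, and $\PP(\Sym\CX)=\Exp(\PP(\CX))$ if $\CX(0)=0$.

Let $\CL(m)$ be the $\SS_m$-module $\Lie(m)$, twisted by the sign character and
placed in degree $m-1$. The character formula for $\Lie(m)$ says that
$\PP(\CL)=\ell$. If $A$ is a non-unital commutative dg algebra, then
$A\o\CL[-1]$ is a dg Lie algebra in $\SS$-modules. We denote its
Chevalley--Eilenberg chain complex by $C(A)=\Sym(A\o\CL)$. We use two known
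results, valid for any quasi-projective variety $X$.
\begin{enumerate}
\item There is an $\SS_n$-equivariant spectral sequence of mixed Hodge
structures converging to $H^\bullet_c(\FF(X,n))$, whose first page is the
complex $C(H^\bullet_c(X))(n)$. It comes from resolving the extension by zero
of $\Q_{\FF(X,n)}$ by constant sheaves on the diagonals of $X^n$
\cite{G2,P1}.
\item If $A$ is a commutative dg model for the compactly supported rational
cochains of $X$, the cohomology of $C(A)(n)$ is $H^\bullet_c(\FF(X,n))$
\cite[Corollary 8.8]{P2}.
\end{enumerate}

\begin{proposition}\label{model}
If $X$ is of affine type, $\gr H^\bullet_c(\FF(X,n))$ is isomorphic to the
cohomology of $C(\gr H^\bullet_c(X))(n)$, as a graded Hodge structure with
$\SS_n$-action.
\end{proposition}
\begin{proof}
We first show that the compactly supported cochains of $X$ are formal. If
$d\ge2$, consider a minimal $C_\infty$-model. For $k\ge3$, its operation $m_k$
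takes values in degrees at least $kd+2-k>2d$, so it vanishes. If $d=1$, the
one-point compactification of $X$ is homotopy equivalent to a wedge of a closed
oriented surface and circles, which is a formal space.

By (2), the second page of the spectral sequence (1) now has the same dimension
as its limit, so the spectral sequence degenerates there. It remains to recall
that $\gr$ is exact and that polarizable Hodge structures are semisimple.
\end{proof}

From now on $X$ is of affine type. Write
$\gr H^\bullet_c(X)=\omega\oplus\HH\oplus A'$, where $\omega=\Q(-d)$ lies in
degree $2d$, $\HH$ lies in degree $d$, and the only non-zero product is
$\HH\o\HH\to\omega$. Then
$$
C(\gr H^\bullet_c(X))=\Sym\bigl(A'\o\CL\oplus\omega\o\CL(1)\bigr)\o\CK,
\qquad \CK=\Sym\bigl(\HH\o\CL\oplus\omega\o\CL_{\ge2}\bigr),
$$
and the differential acts only on $\CK$.

Consider a monomial in $\CK(n)$ with $p$ factors from $\HH\o\CL$ and $q$ factors
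from $\omega\o\CL_{\ge2}$. Put $w=p+2q$. Then
\begin{equation}\label{degree}
w\le n,\qquad\text{and the monomial has degree } n+(d-1)w+q .
\end{equation}
The differential preserves $n$ and $w$ and raises $q$ by one. Let $\CK^q$ and
$\CH^q$ be the parts of $\CK$ and of its cohomology with a given value of $q$.

\begin{lemma}\label{error}
Let $Z=\Exp\bigl(\PP(A')\ell+t^{2d}\LL^dp_1\bigr)$ and
$Y=\Exp\bigl((-t)^d[\HH]\ell+t^{2d-1}\LL^d(\ell-p_1)\bigr)$. Then
$\PP(\FF(X))-\Psi(X)=Z\Delta$, where
$$
\Delta=\sum_{q\ge1}(1-t^{-q})\PP(\CH^q)
-(1-t)\,\Theta\,Y\Exp\bigl(t^d[\HH]p_1+t^{2d}\LL^dh_2\bigr).
$$
\end{lemma}
\begin{proof}
We have $\PP(\FF(X))=Z\sum_q\PP(\CH^q)$. Since the differential raises both $q$
and the degree by one,
$\sum_qt^{-q}\PP(\CH^q)=\sum_qt^{-q}\PP(\CK^q)=Y$. Finally, $ZY$ is the first
factor in the definition of $\Psi(X)$.
\end{proof}

\section{Koszul complexes}

In this section and the next, we extend scalars to $\C$, regard $\HH$ as an
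even vector space, and identify it with its dual by the form
$\langle-,-\rangle$. For a super vector space $W$, put
$$
B(W)=\begin{cases}\Sym^2W,&d\text{ even},\\ \bigwedge^2W,&d\text{ odd},
\end{cases}
\qquad M(W)=\Sym(\HH\o W).
$$
The form embeds $B(W)$ in $\Sym^2(\HH\o W)$, so $M(W)$ is a module over
$\Sym B(W)$. If $N$ is such a module and $\Gamma\subset B(W)$ is a subspace, we
abbreviate $\Tor_q^{\Sym\Gamma}(N,\C)$ to $\Tor_q(\Gamma,N)$. It is the homology
of the Koszul complex $\bigwedge^\bullet\Gamma\o N$.

\subsection*{The complex $\CK$}
Let $V$ be a finite-dimensional super vector space, and let $\Pi$ denote
reversal of parity. The functor
$\CX\mapsto\CX(V)=\bigoplus_n\CX(n)\o_{\SS_n}V^{\o n}$ is exact and symmetric
monoidal, and sends $V_\lambda$ to the Schur module $\Sch_\lambda V$. We have
$\CL(V)=\Pi\f$, where $\f$ is the free Lie superalgebra on $\Pi V$. Taking graded
duals, put
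$$
W=\Pi^{d+1}\f^*,\qquad Q=[\f,\f]^*,\qquad M=M(W).
$$
The transpose of the bracket embeds $Q$ in $\bigwedge^2\f^*\cong B(W)$, and the
dual of $\CK(V)$ is the Koszul complex $\bigwedge^\bullet Q\o M$. Thus
\begin{equation}\label{koszul}
\CH^q(V)^*\cong\Tor_q(Q,M).
\end{equation}
Here $w$ is the polynomial degree in $W$. We write $W_m$ and $Q_m$ for the parts
dual to brackets of length $m$, and $U=W_1$. Note that $Q_2=B(U)$.

A homogeneous basis of $V$ grades all these spaces by multidegrees
$\alpha\in\mathbb N^{\dim V}$, which we order componentwise. Choose a
multihomogeneous basis of $\f$, and use the same symbols for the dual basis of
$W$. The basis vectors of length one are called \textbf{letters}. The space
$B(W)$ has a basis of monomials $yy'$, and the coefficient of $yy'$ in
$\xi\in Q$ is a non-zero multiple of $\xi([y,y'])$.

\subsection*{Littlewood complexes}
The following is part of the theorem of Sam, Snowden and Weyman
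\cite[Sections 3 and 4]{SSW}.

\begin{theorem}\label{SSW}
We have $\Tor_q(B(W),M(W))=\bigoplus_\mu\Sch_\mu W\o A^\mu_q$, naturally in
$W$, where the $A^\mu_q$ are representations of the isometry group of $\HH$ with
the following properties.
\begin{enumerate}
\item Let $d$ be even. For $q>0$, $A^\mu_q=0$ unless $\mu'_1+\mu'_2\ge r+2$. If
$\mu=(2,1^r)$, then $A^\mu_1\ne0$.
\item Let $d$ be odd and $\kappa=\mu'$. Then $A^\mu_0=\HH_{[\mu]}$ if
$\kappa_1\le g$, and $A^\mu_1=\HH_{[\tau(\kappa)]}$ if $\kappa_1\ge g+2$ and
$\kappa_1+\kappa_2\le r+2$. Otherwise these two spaces vanish. For $q\ge2$,
$A^\mu_q=0$ unless $|\mu|\ge r+4$.
\end{enumerate}
\end{theorem}

These statements are read off from the modification rules of \cite{SSW}, whose
basic reflection sends $\kappa=\mu'$ to $(r+1-\kappa_2,r+1-\kappa_1,\kappa_3,\dots)$
in case (1), and to $(r+2-\kappa_1,\kappa_2,\dots)$ in case (2). The theorem
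concerns complexes of polynomial functors in characteristic zero, so it also
applies to super vector spaces.

\begin{corollary}\label{bound}
Let $q\ge1$ if $d$ is even, and $q\ge2$ if $d$ is odd. For any
$\Gamma\subset B(W)$, the space $\Tor_q(\Gamma,M)$ vanishes in degrees $w<r+2q$.
In particular, so does $\CH^q$.
\end{corollary}
\begin{proof}
In the minimal free resolution of $M$ over $\Sym B(W)$, the least degree of a
generator rises by at least $2$ at each step. By Theorem \ref{SSW}, the $q$th term
therefore lies in degrees $w\ge r+2q$. This resolution is also free over
$\Sym\Gamma$.
\end{proof}

\subsection*{Degeneration to graphs}
We shall compare $Q$ with spaces spanned by monomials, using the following
standard argument.

\begin{lemma}\label{compare}
Assign an integer $f(y)$ to each basis vector $y$ of $W$, and extend $f$
additively to monomials. Let $N$ be $M$ or $M/B(U)M$, let $Q'\subset Q$ be a
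multigraded subspace, and let $\Gamma\subset B(W)$ be spanned by monomials.
Suppose that the part of highest $f$-degree of each multihomogeneous element of
$Q'$ lies in $\Gamma$. If $\Tor_1(\Gamma,N)$ vanishes in all multidegrees
$\le\alpha$, then $\Tor_q(Q',N)$ vanishes in multidegree $\alpha$ for all $q>0$.
\end{lemma}
\begin{proof}
Let $Q''\subset\Gamma$ be the span of these leading parts. The minimal
presentation of $N$ over $\Sym\Gamma$ has no relations in multidegrees
$\le\alpha$. In these multidegrees, $N$ therefore agrees with a free module over
$\Sym\Gamma$, and hence over $\Sym Q''$. So the Koszul complex of $Q''$ has no
higher homology in multidegree $\alpha$. It is the associated graded complex of
the Koszul complex of $Q'$ for the filtration by $f$, which is finite in each
multidegree.
\end{proof}

If $d$ is odd and $W$ is even, a monomial subspace of $B(W)$ is a graph, and it
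generates a twisted Lov\'asz--Saks--Schrijver ideal in the sense of Conca and
Welker \cite{CW}. We need the following criterion for such an ideal to be a
complete intersection.

\begin{lemma}\label{graph}
Let $d$ be odd and let $R\subset\HH$ be a Lagrangian subspace. Consider a finite
graph consisting of a complete graph on $y_1,\dots,y_a$ and of further vertices,
the neighbours of each of which form an initial segment of $y_1,\dots,y_a$. Let
$c_j$ be the number of neighbours of $y_j$ other than $y_1,\dots,y_{j-1}$. Fix
$0\le b\le a$, and suppose that
$$
j+c_j\le g+1\quad(j\le b),\qquad 2j+c_j\le2g+2\quad(j>b).
$$
Let $y_1,\dots,y_b$ vary in $R$ and the other vertices in $\HH$. Then the
functions $\langle y,y'\rangle$, one for each edge which does not have both ends
among $y_1,\dots,y_b$, form a regular sequence.
\end{lemma}
\begin{proof}
It suffices to show that the codimension of the zero locus is at least the
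number of equations. Call $y_j$ dependent if it lies in the span of
$y_1,\dots,y_{j-1}$; the further vertices are never called dependent. Stratify
the zero locus by the set of dependent vertices. On a given stratum, let
$\rho_j\le j-1$ be the dimension of the span of $y_1,\dots,y_{j-1}$.

Choose the vectors one at a time, starting with $y_1,\dots,y_a$. For a
non-dependent vertex, the equations joining it to earlier non-dependent vertices
are independent linear conditions. This accounts for all equations without a
dependent end.

A dependent vertex $y_j$ is confined to a subspace of codimension $g-\rho_j$ if
$j\le b$, and $2g-\rho_j$ if $j>b$. Charge to it the $c_j$ edges to later vertices
and, if $j>b$, the $\rho_j$ edges to earlier non-dependent vertices. Every
remaining equation is charged in this way. The hypotheses give $g-\rho_j\ge c_j$
in the first case, and $2g-\rho_j\ge c_j+\rho_j$ in the second.
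\end{proof}

\section{Vanishing theorems}

To show that $V_\lambda$ does not occur in an $\SS$-module $\CX$, it suffices to
find one space $V$ and one multidegree which occurs in $\Sch_\lambda V$ but not in
$\CX(V)$. We adapt $V$, the multidegree and the degeneration to the shape of
$\lambda$.

\begin{proposition}\label{even}
Let $d$ be even. If $|\lambda|-\lambda_1<r$, then $V_\lambda$ does not occur in
$\CH^q$ for $q>0$.
\end{proposition}
\begin{proof}
Let $m=|\lambda|-\lambda_1$ and let $V$ be even of dimension $m+1$. The
multidegree $\alpha=(\lambda_1,1^m)$ occurs in $\Sch_\lambda V$. The algebra $\f$
has odd generators $v_0,\dots,v_m$. Its only basis vectors which involve none of
$v_1,\dots,v_m$ are $v_0$ and $z=[v_0,v_0]$.

We have $[z,v_0]=[z,z]=0$ and $[z,y]=2[v_0,[v_0,y]]$. Hence $[\f,\f]$ is spanned
by brackets of basis vectors other than $z$. Let $W^\circ\subset W$ be the span of
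these basis vectors. Then every non-zero element of $Q$ has a non-zero component
in $\Gamma=B(W^\circ)$. We apply Lemma \ref{compare}, with $f(z)=-1$ and $f=0$ on
the other basis vectors.

By Theorem \ref{SSW}, $\Tor_1(\Gamma,M)$ is a sum of terms
$\Sch_\mu W^\circ\o A^\mu_1\o\Sym(\HH\o z)$ with $\mu'_1+\mu'_2\ge r+2$. The
vector $v_0\in W^\circ$ is even, so it occurs at most $\mu_1$ times in a weight
vector of $\Sch_\mu W^\circ$. There remain at least
$|\mu|-\mu_1\ge\mu'_1+\mu'_2-2\ge r>m$ factors, each involving one of
$v_1,\dots,v_m$. Thus $\Tor_1(\Gamma,M)$ vanishes in multidegrees $\le\alpha$.
\end{proof}

In the rest of this section, $d$ is odd.

\begin{proposition}\label{column}
If $\lambda_1\le g+1$ and $|\lambda|-\lambda'_1<2g$, then $V_\lambda$ does not
occur in $\CH^q$ for $q>0$.
\end{proposition}
\begin{proof}
Let $\nu=\lambda'$ and let $V$ be odd of dimension $k=\lambda_1$. The multidegree
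$\nu$ occurs in $\Sch_\lambda V$, and $\f$ is an ordinary free Lie algebra on
generators $x_1,\dots,x_k$. For a basis vector $y$, let $\tp(y)$ be the largest
$i$ such that $y$ involves $x_i$. Let $\Gamma$ be the graph in which any two
letters are joined, and each other basis vector $y$ is joined to the letters
$x_j$ with $j\le\tp(y)$. Put $f=k+1$ on letters, and $f(y)=\tp(y)$ otherwise.

We check that leading parts lie in $\Gamma$. This is clear for $Q_2$. Let
$\xi\ne0$ be a multihomogeneous element of $Q_{\ge3}$, and let $i$ be the largest
index occurring in its multidegree. The part of $\f$ of this multidegree lies in
the ideal generated by $x_i$, so it is spanned by brackets $[x_j,y]$ with
$\tp(y)=i$. Hence $\xi$ contains a monomial $x_jy$ with $\tp(y)=i$. Such
monomials lie in $\Gamma$ and have $f$-degree $k+1+i$. All other monomials of
$\xi$ have $f$-degree at most $k+i$.

By Lemma \ref{compare}, it remains to show that $\Tor_1(\Gamma,M)$ vanishes in
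multidegrees $\le\nu$. The Koszul complex of $\Gamma$ has a finer grading, by the
multiplicity of each basis vector of $W$. A summand for this grading, involving
a set $S$ of basis vectors, is also a summand of the Koszul complex of the
subgraph induced on $S$. We may assume that the multidegrees of the elements of
$S$ have sum at most $\nu$. We verify the hypothesis of Lemma \ref{graph} for
this subgraph, with $b=0$.

Let $y_1,\dots,y_a$ be the letters in $S$, in increasing order, and let $y_j=x_i$,
so that $j\le i$. Then $c_j$ is the number of $y\in S\setminus\{x_i\}$ with
$\tp(y)\ge i$, whence
$$
c_j\le\nu_i+\dots+\nu_k-1.
$$
There are three cases.
\begin{enumerate}
\item If $i=1$, note that every basis vector other than $x_1$ involves one of
$x_2,\dots,x_k$. Thus $c_1\le|\nu|-\nu_1<2g$.
\item If $i\ge2$ and $\nu_i\ge2$, then $2(i-2)\le\nu_2+\dots+\nu_{i-1}$, and so
$2j+c_j\le|\nu|-\nu_1+3\le2g+2$.
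\item If $\nu_i=1$, then $c_j\le k-i$, and so $2j+c_j\le k+i\le2g+2$.\qedhere
\end{enumerate}
\end{proof}

For $\lambda_1\ge g+2$ there is higher homology, and we must show that it comes
from $Q_2$. Put
\begin{equation}\label{N}
N_j=\Tor_j(Q_2,M)=\Tor_j(B(U),M(U))\o M(W_{\ge2}),\qquad
T_{ij}=\Tor_i(Q_{\ge3},N_j).
\end{equation}
These are the terms of the change of rings spectral sequence
\begin{equation}\label{ss}
E^2_{ij}=T_{ij}\Longrightarrow\Tor_{i+j}(Q,M).
\end{equation}
All of this is natural in $V$, so as in \eqref{koszul} we may regard the $T_{ij}$
as $\SS$-modules.

\begin{proposition}\label{row}
If $|\lambda|-\lambda_1\le g$, then $V_\lambda$ does not occur in $T_{10}$.
\end{proposition}
\begin{proof}
Let $m$, $V$, $\alpha$, $v_i$ and $z$ be as in the proof of Proposition
\ref{even}. Now $v_0$ is odd in $W$ and $z$ is even, and we eliminate $v_0$ instead
of $z$.

The space $\f_{\ge3}$ is spanned by brackets of basis vectors other than $v_0$.
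Indeed, since $[v_0,z]=0$, we need only treat the elements $[v_0,[v_j,y]]$, where
$y\ne v_0$ is a basis vector. For these,
$$
[v_0,[v_0,y]]=\tfrac12[z,y],\qquad
[v_0,[v_j,y]]=[[v_0,v_j],y]-[v_j,[v_0,y]]\quad(j\ge1).
$$
Let $\Gamma$ be spanned by the monomials $yy'$ such that neither factor is $v_0$
and at most one factor is a letter. Apply Lemma \ref{compare} to $Q'=Q_{\ge3}$ and
$N=N_0$, with $f(v_0)=-1$ and $f=0$ on the other basis vectors. It remains to
show that $\Tor_1(\Gamma,N_0)$ vanishes in multidegrees $\le\alpha$.

We use the geometric method of Kempf and Weyman \cite{Weyman}. Let $\CR$ be the
tautological subbundle on the Lagrangian Grassmannian $\mathrm{LG}$ of $\HH$. By
Cauchy's formula and Bott's theorem, $\Sym(\CR^*\o U)$ has no higher cohomology,
and its space of sections is $\bigoplus_{\tau'_1\le g}\Sch_\tau U\o\HH_{[\tau]}$.
The restriction map from $M(U)$ to this space is onto, since each
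$\HH_{[\tau]}$ is irreducible, and it kills $B(U)$. By Theorem \ref{SSW}, it
identifies the space of sections with $M(U)/B(U)M(U)$. Hence the Koszul complex
of $\Gamma$ on $N_0$ is the complex of sections of the complex of acyclic
homogeneous bundles
$$
\mathcal E_\bullet={\textstyle\bigwedge^\bullet}\Gamma\o\Sym(\CR^*\o U)\o
M(W_{\ge2}).
$$

Consider the fibre of $\mathcal E_\bullet$ at $R\in\mathrm{LG}$. The space
$\Sym(R^*\o v_0)$ splits off as a tensor factor. Grade the other factor by the
multiplicities of the basis vectors. A summand of multidegree $\le\alpha$
involves, apart from the even vector $z$, at most $m\le g$ basis vectors, each
with multiplicity one. The summand depends linearly on the line spanned by each
of these, so we may take them to be even without affecting its exactness. It is
then a summand of the Koszul complex of Lemma \ref{graph}, for a complete graph
on $a\le g+1$ vertices with the letters as $y_1,\dots,y_b$. Since $c_j=a-j$, that
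lemma applies.

Thus, in multidegrees $\le\alpha$, $\mathcal E_\bullet$ is a finite resolution of
a sheaf $\mathcal F$ by acyclic sheaves. Therefore
$\Tor_q(\Gamma,N_0)=H^{-q}(\mathrm{LG},\mathcal F)=0$ for $q>0$ in these
multidegrees.
\end{proof}

\begin{proposition}\label{first}
Among the partitions with $|\lambda|\le2g+2$, exactly one occurs in $T_{10}$,
namely $\lambda=(g+1,g+1)$.
\end{proposition}
\begin{proof}
Proposition \ref{row} excludes $\lambda_1\ge g+2$. By \eqref{ss}, $T_{10}$ is a
quotient of $\Tor_1(Q,M)$, so Proposition \ref{column} excludes every other
$\lambda$ with $|\lambda|-\lambda'_1<2g$. Only $(g+1,g+1)$ is left.

To see that it occurs, let $V$ be odd of large dimension, so that $U$ is even. We
must find $\Sch_{(2^{g+1})}U$ in $T_{10}$. Let $C_j$ be the sum of the spaces
$\Sch_\tau U\o\HH_{[\tau]}$ with $|\tau|=j$ and $\tau'_1\le g$. The part of the
Koszul complex of $Q_{\ge3}$ on $N_0$ with $n=2g+2$ and $w=2g+1$ is
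$$
Q_3\o C_{2g-1}\longrightarrow\HH\o W_2\o C_{2g},
$$
where $Q_3\cong\Sch_{(2,1)}U$ and $W_2\cong\bigwedge^2U$. By the
Littlewood--Richardson rule, $\Sch_{(2^{g+1})}U$ occurs in the source, with
$\tau=(2^{g-1},1)$. By Pieri's rule it does not occur in the target, since its
diagram has two boxes in row $g+1$.
\end{proof}

\section{The main result}

\begin{theorem}\label{MAIN}
Let $X$ be a variety of affine type, of dimension $d$, whose intersection form
has rank $r>0$. Let $\lambda$ be a partition of $n$. Then
$$
\PP(\FF(X,n),V_\lambda)=\Psi_\lambda(X)
$$
in each of the following cases:
\begin{enumerate}
\item $n\le r+1$;
\item $d$ is even and $n-\lambda_1<r$;
\item $d$ is odd, $n-\lambda'_1<r$ and $\lambda_1\le r/2+1$.
\end{enumerate}
For all $n$ and $\lambda$, the two sides have the same coefficient of $t^{2dn-i}$
when $i\le d(r+2)-2$.

For $n=r+2$, the equality fails for $\lambda=(2,1^r)$ if $d$ is even. If $d$ is
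odd, it fails for $\lambda=(r/2+1,r/2+1)$ and holds for all other partitions of
$r+2$.
\end{theorem}
\begin{proof}
By Lemma \ref{error}, the difference of the two sides is the coefficient of
$s_\lambda$ in $Z\Delta$. Each of the three sets of partitions is closed under
passing to subdiagrams, so the Schur functions outside it span an ideal.
Moreover, $Z$ has constant term $1$. It therefore suffices to prove (1)--(3), and
the assertions about $n=r+2$, for the coefficients of $\Delta$.

Case (2) follows from Proposition \ref{even}. Case (3) follows from Proposition
\ref{column}, since $\Theta$ only involves partitions with $\kappa_1\ge g+2$.

Let $n\le r+2$. By Corollary \ref{bound}, $\CH^q(n)=0$ for $q\ge2$. If $d$ is even,
the same corollary gives $\CH^1(n)=0$ for $n\le r+1$. The part of $\Tor_1(Q,M)$
with $w=n$ is $\Tor_1(B(U),M(U))$, so $V_{(2,1^r)}$ occurs in $\CH^1(r+2)$ by
Theorem \ref{SSW}. It gives a non-zero term in $\Delta$.

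Now let $d$ be odd, and work in arities $n\le r+2$. By Corollary \ref{bound}, the
spectral sequence \eqref{ss} has only the rows $j=0$ and $j=1$. By Proposition
\ref{first}, $T_{10}$ vanishes in arities $\le r+1$. The least arity of a
generator increases strictly along a minimal resolution, so $T_{i0}=0$ for
$i\ge2$ in arities $\le r+2$. Hence the spectral sequence degenerates. As
$\CH^q=0$ for $q\ge2$, we obtain $T_{i1}=0$ for $i\ge1$, and an exact sequence
$$
0\longrightarrow T_{01}\longrightarrow\Tor_1(Q,M)\longrightarrow T_{10}
\longrightarrow0 .
$$

These constructions are defined over $\Q$ and are equivariant for the group of
similitudes of $\HH$, which acts on $\omega$ by its multiplier. So the
$\SS$-modules corresponding to $T_{ij}$ and to $\Tor_1(B(U),M(U))$, as in
\eqref{koszul}, carry Hodge structures. In the latter, $\Sch_{\kappa'}U$
corresponds to $V_\kappa$. Its multiplicity space has degree $d|\kappa|+1$ by
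\eqref{degree}, and a scalar $c$ acts on it by $c^{|\kappa|}$. By Theorem
\ref{SSW}, this space is $\HH_{[\tau(\kappa)]}\o\omega^{\o(\kappa_1-g-1)}$. The
series $\PP$ of this $\SS$-module is therefore $-t\Theta$.

Since $T_{i1}=0$ for $i\ge1$, we can compute $\PP(T_{01})$ as an Euler
characteristic of $\bigwedge^\bullet Q_{\ge3}\o N_1$, as in Lemma \ref{error}.
By \eqref{N}, it is $-t\Theta$ times the series obtained from $Y$ by omitting the
contributions of $\HH\o\CL(1)$ and $\omega\o\CL(2)$:
$$
\PP(T_{01})=-t\,\Theta\,Y\Exp\bigl(t^d[\HH]p_1+t^{2d}\LL^dh_2\bigr).
$$
Thus $\Delta=(1-t^{-1})\PP(T_{10})$ in arities $\le r+2$. Proposition \ref{first}
now gives (1) and the assertion about $n=r+2$.

It remains to treat the coefficients of $t^{2dn-i}$. Define the codegree of a
term $t^js_\lambda$ to be $2d|\lambda|-j$. It is additive under products, and
non-negative on $Z$. So it suffices to show that all terms of $\Delta$ have
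codegree at least $d(r+2)-1$. By \eqref{degree}, the terms of
$(1-t^{-q})\PP(\CH^q)$ in arity $n$ have codegree at least $dn-q$. When Corollary
\ref{bound} applies, we have $n\ge r+2q$, and $dn-q\ge d(r+2)-1$. For $d$ odd, there
remain the summand $q=1$ and the summand containing $\Theta$. Their terms in arity
$n$ have codegree at least $dn-1$, and they cancel for $n\le r+1$.
\end{proof}

\section{Affine curves}

Let $X$ be a smooth affine curve of genus $g\ge1$ and Euler characteristic
$\chi$. Define numbers $a_i$ and $c_i$ by
\begin{gather*}
a(x)=\sum_ia_i\frac{x^i}{i!}=e^x(1-x)^\chi,\\
c(x)=\sum_ic_i\frac{x^i}{i!}=a(x)\,e^{-2gx+x^2/2}
\sum_\kappa\dim V_\kappa\,\dim\HH_{[\tau(\kappa)]}\,\frac{x^{|\kappa|}}{|\kappa|!},
\end{gather*}
where $\kappa$ runs over the same partitions as in $\Theta$. Note that $c_i=0$ for
$i\le g+1$.

\begin{corollary}
If $i\le2g$ or $n\le2g+1$, then
$$
\dim H^i(\FF(X,n))=\binom ni(a_i+c_i)+\binom n{i+1}c_{i+1}.
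$$
\end{corollary}
\begin{proof}
Take dimensions, and set $p_1=y$ and $p_k=0$ for $k>1$. Then $\PP(X)$ becomes
$t^2-(1-\chi)t$, and $\Psi(X)$ becomes $e^{t^2y}\bigl(a(-ty)+(1-t)c(-ty)\bigr)$. By
Theorem \ref{MAIN} and Poincar\'e duality, the required dimension is the
coefficient of $(-t)^{2n-i}y^n/n!$.
\end{proof}

For a curve of genus $2$ with one puncture, $a_0,\dots,a_5$ equal $1$, $4$, $19$,
$106$, $685$, $5056$, while $c_4=5$ and $c_5=68$. The Betti numbers of $\FF(X,n)$
are as follows.
$$
\begin{tabular}{c||r|r|r|r|r|r}
$n$&$b_0$&$b_1$&$b_2$&$b_3$&$b_4$&$b_5$\\ \hline
$2$&1&8&19&&&\\
$3$&1&12&57&106&&\\
$4$&1&16&114&429&690&\\
$5$&1&20&190&1085&3518&5124
\end{tabular}
$$

\section{Rationality}

In this section, we replace each Hodge structure by its Hodge polynomial
$\sum h^{a,b}u^av^b$.

\begin{theorem}\label{rational}
Let $X$ be of affine type. For every partition $\mu$, the series
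$$
\sum_{n\ge|\mu|+\mu_1}x^n\,\PP\bigl(\FF(X,n),V_{(n-|\mu|,\mu)}\bigr)
$$
is a rational function of $x$, $t$, $u$ and $v$. It depends only on $\mu$, the
mixed Hodge numbers of $H^\bullet_c(X)$, and the Hodge numbers of $\HH$.
\end{theorem}
\begin{proof}
The Hodge numbers of $\HH$ determine the bigraded space $\HH\o\C$ with its form,
so the last assertion follows from Proposition \ref{model}.

Call a symmetric function $F=\sum F_\lambda s_\lambda$ rational if, after the
substitution $p_j\mapsto x^j+p_j$, the coefficient of each $s_\mu$ is a rational
function. This coefficient is $\sum F_\lambda x^{|\lambda/\mu|}$, summed over the
horizontal strips $\lambda/\mu$. For large $n=|\lambda|$, these $\lambda$ are the
partitions $(n-|\kappa|,\kappa)$ such that $\mu/\kappa$ is a horizontal strip. By
induction on $|\mu|$, it therefore suffices to show that $\PP(\FF(X))$ is
rational. Products of rational symmetric functions are rational, and $Z$ is
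rational because
$$
\Log(1+tx+tp_1)=tx-t^2x^2+\Log\bigl(1+tp_1/(1+tx)\bigr).
$$
It remains to treat $\sum_q\PP(\CH^q)$.

Let $m=|\mu|$, and let $V$, $v_0,\dots,v_m$ and $z$ be as in the proof of
Proposition \ref{even}. Let $K$ be the part of $\bigwedge^\bullet Q\o M$ which is
multilinear in $v_1,\dots,v_m$. We need the Poincar\'e series of the
$V_\mu$-isotypic part of the homology of $K$. Let $D_i$ be the derivation of $\f$
which sends $v_i$ to $[v_0,[v_0,v_i]]$ and the other generators to zero. These
derivations commute, and $D=\C[D_1,\dots,D_m]^{\SS_m}$ acts on $K$ by
$\SS_m$-equivariant chain maps, homogeneously for all our gradings.

Exactly one of $v_0$ and $z$ is even in $W$; call it $y$. If $d$ is odd, put
$S=\Sym(\HH\o y)$. If $d$ is even, one of the quadrics in $Q$ is the
non-zero-divisor $\langle y,y\rangle$. In this case, put
$S=\Sym(\HH\o y)/(\langle y,y\rangle)$, and replace $K$ by its quasi-isomorphic
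quotient by this quadric and its Koszul generator.

Let $G$ be the identity component of the isometry group of $\HH$. As a graded
$G$-module and $D$-module, $K$ is a finite sum of spaces $S\o F\o E^*$, where $F$ is
a finite-dimensional representation of $G$ and $E$ is a finitely generated graded
$D$-module. Indeed, the generators of the Koszul complex which involve only $v_0$
are finite in number, and odd apart from $\HH\o y$. A monomial in $K$ contains at
most $m$ other generators. These are dual to elements of the ideal of $\f$
generated by $v_1,\dots,v_m$, which is generated as a Lie algebra by the elements
$\operatorname{ad}(v_0)^jv_i$, and $D_i$ raises $j$ by $2$.

The highest weight vectors in $S\o F$ form a finitely generated module over the
algebra of highest weight vectors in $S$. This algebra is $\C[e]$, where $e$ is a
highest weight vector of $\HH\o y$, with two exceptions for $d$ even: it is
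finite-dimensional if $r=1$, and is $\C[e_+,e_-]/(e_+e_-)$ if $r=2$. Let
$K_\tau\subset K$ be the subcomplex of highest weight vectors of weight $\tau$. We
draw two conclusions.

First, each $K_\tau$ is dual to a bounded complex of finitely generated graded
$D$-modules. So each isotypic part of its homology has a rational Poincar\'e
series.

Second, apart from finitely many, the weights with $K_\tau\ne0$ form finitely many
disjoint progressions $\tau+j\varpi$, $j\ge0$, where $\varpi$ is the weight of $e$
or $e_\pm$. These may be chosen so that multiplication by that element is an
isomorphism of complexes $K_{\tau+j\varpi}\to K_{\tau+(j+1)\varpi}$. It shifts each
grading by a constant.

By Weyl's formula, the generating function in $j$ of the irreducible characters
of highest weight $\tau+j\varpi$ is rational. The Hodge polynomial of a
representation occurring in degree $w$ is $(uv)^{dw/2}$ times a specialization of
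its character. Summing over the progressions proves the theorem.
\end{proof}

\end{document}
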